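# On the smallest Iitaka volume of threefolds of Kodaira dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex projective threefold of Kodaira dimension one. H.-K. Chen proved that $|mK_X|$ defines the Iitaka fibration if $m\ge 5868$ and $12\mid m$. We show that every non-empty $|mK_X|$ with $m\ge 428$ does so, and that $428$ is optimal. We also show that the smallest Iitaka volume of such a threefold is $1/230$, and that exactly eleven birational classes attain it. Finally, for varieties of Kodaira dimension one with abelian Iitaka fibres, we obtain bounds which do not depend on the dimension.

## Introduction

The *Iitaka volume* of a smooth complex projective variety $X$ of Kodaira dimension one is the number
$$v(X)=\limsup_m P_m(X)/m,\qquad P_m(X)=h^0(X,mK_X).$$
We write $F$ for a very general fibre of the Iitaka fibration, and $b$ for the least positive integer with $P_b(F)\ne0$. The system $|mK_X|$ is empty unless $b\mid m$.

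For surfaces one has $v(X)\ge 1/6$ (see [CHL]), and $|mK_X|$ defines the Iitaka fibration for $m\ge14$ [KU]. Both bounds are optimal. For threefolds, Fujino and Mori [FM] proved that uniform bounds exist, and H.-K. Chen [Ch, Theorem 1.1] made them explicit.

**Theorem 1 (Chen).** *Let $X$ be a smooth projective threefold with $\kappa(X)=1$.*

(1) *$|mK_X|$ defines the Iitaka fibration if $m\ge5868$ and $12\mid m$.*

(2) *If $F$ is birational to a K3 surface (resp. an Enriques surface), the same holds for all $m\ge86$ (resp. all even $m\ge42$).*

The optimal bounds have remained open, the difficulty lying in abelian and bielliptic fibres. Liu and Wang [LW, §1.2] record the smallest volume, which they call $v(3,1)$, as unknown. In this article we determine both optimal bounds, together with all the threefolds attaining them. These threefolds are the following.

**Example.** Let $J$ be the Jacobian of the genus two curve
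$$y^2=x^5+t^2x^2+t^3$$
over $\mathbf C(t)$. The $J$-torsors which are locally trivial at every $t\neq\infty$ form a group isomorphic to $\mathbf Q/\mathbf Z$ (§4). For $1\le k\le 11$, let $X_k\to\mathbf P^1$ be a smooth projective model of the torsor $k/23$. We shall see that
$$P_m(X_k)=\max\{0,\ \lfloor 7m/23\rfloor-\lceil 3m/10\rceil+1\}.$$

**Theorem 2.** *Let $X$ be a smooth projective threefold with $\kappa(X)=1$.*

(1) *$v(X)\ge 1/230$.*

(2) *Equality holds if and only if $X$ is birational to one of $X_1,\dots,X_{11}$. No two of these are birational.*

(3) *$|mK_X|$ defines the Iitaka fibration for every $m\ge428$ divisible by $b$. This is optimal, since $b=1$ and $P_{427}=1$ for $X_k$.*

Combining the proof with the bounds of Ringler [Ri] for $\kappa=2$ and of Chen and Chen [CC] for $\kappa=3$, we obtain:

**Corollary 3.** *For every smooth projective threefold $X$ with $\kappa(X)>0$, the system $|mK_X|$ defines the Iitaka fibration if $m\ge396$ and $12\mid m$. This fails for $X_k$ and $m=384$.*

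Hacon and McKernan [HM] conjectured bounds of this kind in each dimension, and a proof is announced in [OA]. The earlier bounds of [FM] and [BZ] also depend on the middle Betti number of the canonical cover of $F$. For abelian fibres over a curve, neither dependence is needed.

**Theorem 4.** *There is an absolute constant $M$ with the following property. Let $X$ be a smooth projective variety of any dimension with $\kappa(X)=1$ and $F$ birational to an abelian variety. Then $v(X)\ge 1/M$, and $|mK_X|$ defines the Iitaka fibration for all $m\ge 2M+2$.*

We do not determine the best value of $M$. For K3 and Enriques fibres we quote Theorem 1(2), whose proof uses a computer. Our own arguments use none.

## §1. A canonical bundle formula in terms of Néron models

Let $K$ be the function field of a smooth projective curve $C$. For $P\in C$ with local parameter $t$, let $K_P$ be the fraction field of the henselian local ring, and put $K_{P,n}=K_P(t^{1/n})$. For an abelian variety $A$ of dimension $d$ over $K$ or $K_P$, let $\Lambda$ be its first homology lattice and $\sigma_P$ the monodromy around $P$. Braces around a number denote its fractional part. We recall three standard facts.

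**(J)** *Jumps* ([Ed], [HN1], [HN2]). There are invariant 1-forms $\eta_1,\dots,\eta_d$ over $K_P$ and rational numbers $0\le a_j<1$ such that the $t^{a_j}\eta_j$ form a basis on a semistable Néron model. Any such $\eta_j$ form a basis on the Néron model over $K_P$. The $a_j$ are the *jumps*, and we put $c(A/K_P)=\sum a_j$. The jumps are isogeny invariants, the jumps over $K_{P,n}$ are the $\{na_j\}$, and the eigenvalues of $\sigma_P$ are the $\exp(\pm2\pi i a_j)$.

Let $\lambda(A)\in\mathbf Z$ be the degree of the Hodge bundle of the Néron model over $C$. The stable height is
$$h(A)=\lambda(A)-\sum_P c(A/K_P)\ge0 .$$

**(T)** *Torsors.* The group $A(K_{P,n})$ has a divisible subgroup of finite index. So Kummer theory gives
$$H^1(K_{P,n},A)=\big(\Lambda/(\sigma_P^n-1)\Lambda\big)\otimes\mathbf Q/\mathbf Z,$$
and restriction from $K_P$ is induced by $1+\sigma_P+\dots+\sigma_P^{n-1}$. In particular $H^1(K_P,A)=0$ if no jump is zero. Every torsor over $K$ comes from a class in $H^1(K,\Lambda\otimes\mathbf Q/\mathbf Z)$. This class is unramified at each point of good reduction where the torsor is locally trivial.

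**(C)** *Constant part.* If $C=\mathbf P^1$ and $\lambda(A)<d$, then $A$ has a non-zero constant isogeny factor. Indeed, the Lie algebra bundle of the Néron model has a non-zero section by Riemann–Roch. By [Zu], its sections form the $(0,1)$-part of the monodromy invariants in the first cohomology of the dual of $A$.

Now let $f:X\to C$ be a fibration with $X$ smooth and projective. Assume that its generic fibre $Y$ is a torsor under an abelian variety ($b=1$) or a bielliptic surface ($b=2,3,4,6$). Fix a generator $\omega$ of $H^0(Y,bK_Y)$. Extracting a $b$-th root of $\omega$ gives the canonical cover of $Y$, which is a torsor under an abelian variety $A$ over $K$.

A point $p\in Y(K_{P,n})$ lifts to a unique twist of this cover over $K_{P,n}$. Taking a lift as origin makes the twist an abelian variety $B_p$. If $b=1$, then $B_p=A_{K_{P,n}}$. Set
$$e_P=\max\Big\{\frac{1-c(B_p/K_{P,n})}{n}\ :\ n\ge1,\ p\in Y(K_{P,n})\Big\}.$$
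The maximum exists and is positive, since $c=0$ for sufficiently divisible $n$. We fix a maximizing pair $(n_P,p)$ and write $e_P=(1-c_P)/n_P$, so that $0\le c_P<1$.

Our starting point is the following form of the formula of Kodaira and Fujino–Mori. Compare the computation of orders of volume forms in [HN1].

**Proposition (1.1).** *There is a $\mathbf Q$-divisor $D=K_C+\sum d_PP$ such that:*

(1) *$H^0(X,mK_X)=H^0(C,\lfloor mD\rfloor)$ whenever $b\mid m$;*

(2) *$d_P=\mu_P+1-e_P$, where $\mu_P+c(A/K_P)\in\mathbf Z$ and $\sum\mu_P=h(A)$;*

(3) *$b\,n_Pd_P\in\mathbf Z$.*

*Proof.* Let $d_P$ be the minimum of $\operatorname{ord}_\Gamma(\omega\,dt^b)/(b\,m_\Gamma)$ over the components $\Gamma$ of $f^*P$, where $m_\Gamma$ is the multiplicity. Every $m$-canonical form is $\omega^{m/b}dt^m$ times an element of $K$, so (1) holds.

For $p\in Y(K_{P,n})$, let $b\cdot o(p)\in\mathbf Z$ be the order of the pull-back of $\omega$ on the Néron model of $B_p$, measured in $s=t^{1/n}$. By (J),
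$$o(p)=n\mu_P+c(B_p/K_{P,n}),$$
where $\mu_P$ is the order of $\omega^{1/b}$ on a semistable model, measured in $t$. These $\mu_P$ have the two properties stated in (2). It remains to prove that
$$d_P=\min_{n,p}\ (n-1+o(p))/n .$$

For $m$ sufficiently divisible, $t^{-md_P}\omega^{m/b}dt^m$ is regular near $f^{-1}(P)$. The map from the Néron model of $B_p$ to $X$ is defined in codimension one. Pulling back the form gives $nd_P\le n-1+o(p)$.

Conversely, let $\Gamma$ compute $d_P$ and put $n=m_\Gamma$. In the normalized base change by $t=s^n$, choose a component $\Gamma'$ over $\Gamma$. At the general point of $\Gamma'$ this space is étale over $X$ and smooth over the base. So a general closed point of $\Gamma'$ lifts to some $p\in Y(K_{P,n})$.

Near that closed point, the cover $B_p\to Y$ is given by a $b$-th root of $s^k\cdot(\text{unit})$. Since $p$ lifts, we have $b\mid k$, and the cover extends to an étale cover. The extension is smooth over the base, so it maps to the Néron model of $B_p$. Hence
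$$bn\,d_P=b(n-1)+\operatorname{ord}_{\Gamma'}\omega\ \ge\ b(n-1+o(p)).$$
Q.E.D.

We write $h=h(A)$ and $v=\deg D$. If $v>0$, then $f$ is the Iitaka fibration and $v=v(X)$. By (1.1),
$$v=2g(C)-2+h+\sum_P(1-e_P)\ \ge\ 2g(C)-2+\sum_P(1-1/n_P).\tag{1.2}$$

**Lemma (1.3)** (cf. [Ch, §2]). *If $b\mid m$ and $(m-1)v>2$, then $|mK_X|$ defines $f$.*

*Proof.* By (1.1)(3) and (1.2),
$$\deg\lfloor mD\rfloor\ge mv-\sum(1-1/n_P)\ge(m-1)v+2g(C)-2>2g(C).$$
So $\lfloor mD\rfloor$ is very ample. Q.E.D.

**Lemma (1.4).** *Assume that $0<v<1/180$.*

(1) *Let $r_P$ be divisors of the $n_P$ with $b\,r_Pd_P\in\mathbf Z$. Then $C=\mathbf P^1$, and either at most two $r_P$ exceed $1$, or those which do form a triple $(2,2,r)$.*

(2) *If $L$ is a common multiple of the $n_P$ with $P\ne Q$, then $v+e_Q\le(bL+1)v$.*

*Proof.* Put $\chi=2g(C)-2+\sum(1-1/r_P)$, so that $\chi\le v$. If $\chi>0$, then $\chi\ge1/42$. If $\chi=0$, the least common multiple of the $r_P$ is at most $6$, so $v\ge1/(6b)$. Hence $\chi<0$. The signatures $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ give $v\ge1/(30b)\ge1/180$, and (1) follows.

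For (2), note that $v\ge1/(bLn_Q)\ge e_Q/(bL)$. Q.E.D.

## §2. Lower bounds for the contribution of a singular fibre

In this section $A$ is any abelian variety over $K$, with no condition on its polarization. For $\rho\ge1$ put
$$G(\rho)=\frac{((2\rho)!)^{1/(2\rho)}}{(4\rho+2)\pi}.$$
Since $k!\ge((k+1)/e)^k$, we have $G(\rho)\ge1/(2\pi e)>1/18$. Moreover $G(1)=0.075\ldots$ and $G(2)=0.070\ldots$ both exceed $1/15$.

**Proposition (2.1).** *Choose $N_P\geq 1$ with $\sigma_P^{N_P}$ unipotent, and put $\rho_P=\operatorname{rank}(\sigma_P^{N_P}-1)$. Then*
$$h(A)\ \ge\sum_{\rho_P>0}G(\rho_P)\,\rho_P/N_P .$$

The proof combines three known ideas:

- the bound for the height by tropical moments, due to de Jong and Shokrieh [dJS] after Autissier [Au];
- Zarhin's trick, used in a similar way in [GG, §8];
- the sphere bound for second moments [CS, Ch. 21].

We give the details because the constants matter.

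*Proof.* Let $\Lambda^*\supset\Lambda$ be the dual lattice for a polarization, and let $k$ be the exponent of $\Lambda^*/\Lambda$. If $\ell^2\mid k$ for a prime $\ell$, then $\Lambda+(k/\ell)\Lambda^*$ is again integral and monodromy invariant. So after an isogeny $k$ is square-free, and we can solve $i^2+j^2\equiv-1\pmod k$. The lattice
$$\Lambda^4+\{(x,\ y,\ ix-jy,\ jx+iy):x,y\in\Lambda^*\}$$
is integral, and its index over $\Lambda^4$ shows that it is unimodular. Thus $A^4$ is isogenous to a principally polarized $A'$, of dimension $d'$ say.

For a positive definite quadratic form $q$ on $\mathbf Z^r$, put
$$\bar q(a)=\min_{m\in\mathbf Z^r}q(m+a),\qquad I(q)=\int_{[0,1]^r}\bar q(a)\,da .$$
Suppose first that $A'$ is semistable, with monodromy forms $q_P$. We show that $h(A')\ge\sum I(q_P)$. On Siegel space consider
$$\Theta(\tau)=\int_{[0,1]^{2d'}}\log|\theta_{a,a'}(\tau)|^2\,da\,da',$$
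where
$$\theta_{a,a'}(\tau)=\sum_{m\in\mathbf Z^{d'}} \exp\big(\pi i\,{}^t(m+a)\tau(m+a)+2\pi i\,{}^t(m+a)a'\big).$$
The function $\Theta$ is finite and plurisubharmonic. By the theta transformation law, $e^\Theta$ transforms like the absolute value of a modular form of weight one. Hence $\|dz_1\wedge\dots\wedge dz_{d'}\|=e^{-\Theta}$ defines a semipositive metric on the Hodge line bundle over the good locus.

Near a bad point, in an adapted symplectic basis, $dz_1\wedge\dots\wedge dz_{d'}$ generates this line bundle. In that basis
$$\operatorname{Im}\tau\ \ge\ \Big(\frac{-\log|t|}{2\pi}-\text{const}\Big)\operatorname{diag}(q_P,0)+\varepsilon\cdot\mathrm{Id}$$
for some $\varepsilon>0$. Termwise estimation gives $|\theta_{a,a'}|^2\le \text{const}\cdot|t|^{\bar q_P(a)}$, where $\bar q_P$ is evaluated on the toric coordinates of $a$. So $\Theta\le I(q_P)\log|t|+O(1)$. The curvature therefore extends as a positive measure with mass at least $I(q_P)$ at $P$, and the inequality follows.

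In general we pass to a cover of $C$ and use $I(kq)=kI(q)$. This gives $4h(A)\ge\sum I(q_P)/N_P$, where $q_P$ is now the monodromy form of $A'$ over $K_{P,N_P}$. It has rank $r=4\rho_P$ and an integral Gram matrix, so its Voronoi cell has volume at least $1$. Comparing the cell with a ball of the same volume yields
$$I(q_P)\ge\frac{r}{r+2}\cdot\frac{((r/2)!)^{2/r}}{\pi}=4\rho_PG(\rho_P).$$
Q.E.D.

**Lemma (2.2).** *If exactly $k$ jumps at $P$ are non-zero, then $c(A/K_P)\ge k/(2\pi)$.*

*Proof.* The product of $(2\sin\pi a_j)^2$ over these jumps is the value at $1$ of a product of cyclotomic polynomials, hence a positive integer. So $\prod 2\pi a_j\ge1$, and the inequality of arithmetic and geometric means applies. Q.E.D.

## §3. The singular fibres when $F$ is an abelian surface and $v<1/180$

Here $Y$ is a torsor under an abelian surface $A$. Let $\alpha\le\beta$ be the jumps at $P$, and put $S_P=\{n: Y(K_{P,n})\neq\emptyset\}$. Then (1.1) reads
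$$v=2g(C)-2+\lambda(A)+\sum_P\delta_P,\qquad \delta_P=\min_{n\in S_P}\frac{n-1-\lfloor n\alpha\rfloor-\lfloor n\beta\rfloor}{n}.$$
The minimum is attained at $n_P$, and $d_P\equiv\delta_P\pmod{\mathbf Z}$. We shall reduce the small volumes to three numerical types.

**Proposition (3.1).** *If $0<v<1/180$, then $C=\mathbf P^1$, $\lambda(A)=2$, and $\delta_R=0$ except at two points $P,Q$, where one of the following holds.*

| | jumps at $P$ | jumps at $Q$ | $n_Q$ | $\delta_P$ | $\delta_Q$ | $v$ |
|---|---|---|---|---|---|---|
| (i) | $5/8,\ 7/8$ | $0,\ 1/3$ | $27$ | $-5/8$ | $17/27$ | $1/216$ |
| (ii) | $3/10,\ 9/10$ | $0,\ 2/3$ | $23$ | $-3/10$ | $7/23$ | $1/230$ |
| (iii) | $3/10,\ 9/10$ | $0,\ 2/3$ | $33$ | $-3/10$ | $10/33$ | $1/330$ |

Put $\mathcal E=\{\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56\}$ and $\gamma_w(n)=(\lceil nw\rceil-1)/n$. Note that
$$w-1/n\le\gamma_w(n)<w,\qquad \gamma_w(kn)\ge\gamma_w(n).$$

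**Lemma (3.2).** *A point with $\delta_P\ne0$ is of one of two types.*

(I) *$\alpha>0$, $\alpha+\beta\ge1$ and $\delta_P=-\alpha$. Either $\alpha,\beta\in\mathcal E$, or $(\alpha,\beta)=(a/N,\,1-1/N)$ with*
$$a/N\in\{\tfrac25,\tfrac35,\tfrac38,\tfrac58,\tfrac3{10},\tfrac7{10},\tfrac5{12},\tfrac7{12}\}.$$

(II) *$\alpha=0$, $w:=1-\beta\in\mathcal E\cup\{1\}$, and $\delta_P=\min_{n\in S_P}\gamma_w(n)$.*

*In both cases $|\delta_P|<1$ and $\{\delta_P\}\ge1/12$.*

*Proof.* The characteristic polynomial of $\sigma_P$ is a product of cyclotomic polynomials. So either $\alpha,\beta\in\mathcal E\cup\{0\}$, or it is $\Phi_N$ with $N=5,8,10,12$.

Let $\alpha>0$. Then every $n$ lies in $S_P$ by (T). If $\alpha+\beta<1$, we get $\delta_P=0$. Otherwise $(\alpha,\beta)$ is as in (I), and $\delta_P\ge-\alpha$ because $\lfloor n\beta\rfloor\le n-1$. In each case the denominator $N$ of $\alpha$ satisfies $N(1-\beta)\le1$, so $n=N$ gives equality.

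If $\alpha=0$, the formula for $\delta_P$ is that of (II). A non-zero $\gamma_w(n)=k/n$ has $n\le(k+1)/w$, so it is at least $w/2\ge1/12$. Q.E.D.

*Proof of Proposition (3.1).* Apply (1.4)(1) to the denominators of the $\delta_P$. Unless there are exactly two points $P,Q$ with $\delta\neq0$, the number $v$ is congruent modulo $\mathbf Z$ to $0$ or to a single $\delta_P$, and so $v\ge1/12$. If $P$ and $Q$ are both of type (I), then $v\ge1/144$.

**Claim (3.3).** *$P$ and $Q$ are not both of type (II).*

*Proof.* Suppose they are, with data $\beta,w,n=n_P$ and $\beta',w',n'=n_Q$, where $n\le n'$. Since $1/6\le\delta_P+\delta_Q<2$, we have $\lambda(A)=1$ and $v=\delta_P+\delta_Q-1$.

Assume that $\beta+\beta'\le1/2$. Then $v\ge1/2-2/n$, so $n\le4$. The number $u=\delta_P+w'-1$ is then a positive multiple of $1/12$. Since $v\ge 1/(nn')$, we get $u\le v+1/n'\le(n+1)v$. So $v\ge1/60$, a contradiction.

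Assume that $\beta+\beta'>1/2$. By (C) there is an exact sequence $0\to E_1\to A\to E_0\to0$ with $E_0$ a constant elliptic curve. The sum of all jumps is at most $1$, so every $R\ne P,Q$ has jumps $(0,\beta_R)$ with $\beta_R<1/2$. Then $\gamma_{1-\beta_R}(k)>0$ for $k\ge2$, and $\delta_R=0$ forces $1\in S_R$.

The $E_0$-torsor $Y/E_1$ is therefore given by a homomorphism $\pi_1(\mathbf P^1\setminus\{P,Q\})\to (E_0)_{\rm tors}$. If $m$ is its order, then $S_P,S_Q\subset m\mathbf Z$. There are two cases.

- If $m\beta\notin\mathbf Z$, all $E_1$-torsors over $K_{P,m}$ are trivial. So $m\in S_P$ and $\delta_P=\gamma_w(m)$.
- If $m\beta\in\mathbf Z$, then $\delta_P=w-1/(km)$ for some $k\ge1$.

Either way $m\delta_P+1/k\in\mathbf Z$ for some integer $k\ge1$, and likewise at $Q$. Thus $mv$ is a positive number of the form $(\text{integer})-1/k-1/k'$, whence $mv\ge1/6$. Also $w+w'-1$ is a positive multiple of $1/12$. Therefore
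$$v\ge1/12-2/m\ge1/12-12v,$$
that is, $v\ge1/156$. This contradiction proves (3.3).

So $P$ is of type (I), with $\alpha=a/N$ in lowest terms, and $Q$ is of type (II), with $\delta_Q=\gamma_w(n)=k/n$ and $n=n_Q$. As $|\delta_P+\delta_Q|<5/6$, we have $\lambda(A)=2$ and
$$v=\frac{Nk-an}{Nn},\qquad 0<w-\alpha\le v+\frac1n\le(N+1)v<\frac{N+1}{180}.$$
By (3.2), only $(\alpha,w)=(\frac7{10},\frac34),(\frac58,\frac23),(\frac3{10},\frac13)$ satisfy the last inequality.

The conditions $Nn>180$ and $1/n>w-\alpha-1/180$ give, respectively,
$$19\le n\le22,\qquad 23\le n\le27,\qquad 19\le n\le35 .$$
In these ranges $v<1/180$ forces $Nk-an=1$. This leaves no $n$ in the first case, $n=27$ in the second, and $n=23,33$ in the third. Q.E.D.

## §4. Existence and uniqueness when the jumps are $(3/10,9/10)$ and $(0,2/3)$

We now decide which of the last two rows of (3.1) occur.

**Proposition (4.1).** *Case (iii) does not occur. Case (ii) occurs for exactly eleven birational classes, those of $X_1,\dots,X_{11}$.*

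Call an abelian surface over $\mathbf C(t)$ *extremal* if $\lambda=2$ and its jumps are $(3/10,9/10)$ at $0$ and $(0,2/3)$ at $\infty$.

**Lemma (4.2).** *$J$ is extremal.*

*Proof.* Put $\eta_1=dx/y$ and $\eta_2=x\,dx/y$. For $t\ne0,\infty$ the quintic has simple roots, except for one double root at $t=-3125/108$. So the curve is stable there, and $\eta_1,\eta_2$ is a Néron basis.

At $0$, put $x=t^{3/5}x_1$ and $y=t^{3/2}y_1$. The curve becomes $y_1^2=x_1^5+t^{1/5}x_1^2+1$, which has good reduction, and
$$dx_1/y_1=t^{9/10}\eta_1,\qquad x_1dx_1/y_1=t^{3/10}\eta_2 .$$
At $\infty$, put $s=1/t$, $x=s^{-2/3}x_2$ and $y=s^{-5/3}y_2$. The curve becomes $y_2^2=x_2^5+x_2^2+s^{1/3}$, which is stable, and
$$dx_2/y_2=s^{-1}\eta_1,\qquad x_2dx_2/y_2=s^{2/3}\cdot s^{-1}\eta_2 .$$
By (J) the jumps are as required, and $\eta_1\wedge\eta_2$ has divisor $2\cdot\infty$. Q.E.D.

**Lemma (4.3).** *After rescaling $t$, every extremal $A$ is isomorphic to $J$, and $\operatorname{Aut}(J)=\{\pm1\}$. As a module over $T=\sigma_\infty$,*
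$$\Lambda\simeq\mathbf Z[T]/(\Psi),\qquad\Psi=(T-1)(T^3-1).$$

*Proof.* We have
$$h(A)+\sum_{R\ne0,\infty}c(A/K_R)=2-\tfrac65-\tfrac23=\tfrac2{15}.$$
By (2.2), $A$ is semistable outside $0,\infty$. By (2.1), the ranks of the $\sigma_R-1$ at these other points add up to at most $2$, since $G>1/18$. They then add up to at most $1$, since $G(1),G(2)>1/15$.

The maps $\varphi=\sigma_0^{-1}$ and $\psi=\sigma_\infty$ have different characteristic polynomials, namely $\Phi_{10}$ and $\Psi$. So there is exactly one further bad point $R$, which we move to $-3125/108$. Choose loops with $\sigma_0\sigma_\infty\sigma_R=1$. Then $\psi-\varphi$ has rank one. Write its image as $\mathbf Z\xi$, and write $\psi=\varphi+\ell(\cdot)\xi$ with $\ell$ a linear form.

The rest is an integral version of Levelt's rigidity argument (see [BH, §3]). The sublattice $\mathbf Z[\varphi]\xi=\mathbf Z[\psi]\xi$ is stable under both maps. They agree on the quotient, which is therefore killed by both $\Phi_{10}$ and $\Psi$. But $\Psi(\zeta_{10})=(\zeta_{10}-1)(\zeta_{10}^3-1)$ is a unit of $\mathbf Z[\zeta_{10}]$. So the quotient is zero, and
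$$\Lambda=\mathbf Z[\varphi]\xi\simeq\mathbf Z[\zeta_{10}],\qquad \Lambda=\mathbf Z[\psi]\xi\simeq\mathbf Z[T]/(\Psi).$$
The identity $\Psi(T)=\Phi_{10}(T)\big(1-\ell((T-\varphi)^{-1}\xi)\big)$ determines every $\ell(\varphi^i\xi)$, hence $\ell$. Thus the integral local system is unique.

It is also absolutely irreducible. Indeed, a proper invariant subspace of $\Lambda_{\mathbf C}$ cannot contain $\xi$, so $\varphi=\psi$ on it, whereas $\Phi_{10}$ and $\Psi$ have no common root. The flat homomorphisms between the local systems of $A$ and $J$ thus form a group of rank one. By the theorem of the fixed part it is a Hodge structure of weight zero, so it has type $(0,0)$. Hence $A\simeq J$ and $\operatorname{End}(J)=\mathbf Z$. Q.E.D.

**Lemma (4.4).** *Localization at $\infty$ identifies the group of $J$-torsors locally trivial outside $\infty$ with $H^1(K_\infty,J)=\mathbf Q/\mathbf Z$. For the torsor $\tau\in\mathbf Q/\mathbf Z$:*

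(1) *if $n\in S_\infty$, then $n\tau=0$, and the converse holds when $3\nmid n$;*

(2) *if $33\in S_\infty$, then $11\in S_\infty$.*

*Proof.* Put $W=\Lambda\otimes\mathbf Q/\mathbf Z$. By (T), these torsors come from the $W$-valued cocycles on the free group $\langle\sigma_0,\sigma_\infty\rangle$ whose class is trivial at $R$.

Since $\sigma_0-1$ is bijective on $W$, we may assume that the cocycle vanishes on $\sigma_0$. Triviality at $R$ then says that its value on $\sigma_\infty$ lies in $(\psi-\varphi)W=\xi\otimes\mathbf Q/\mathbf Z$. This group maps isomorphically onto $H^1(K_\infty,J)$, because $\xi$ generates $\Lambda/(\psi-1)\Lambda\simeq\mathbf Z$. The first assertion follows.

The first half of (1) follows by corestriction. If $3\nmid n$, then $\Lambda/(\psi^n-1)\Lambda$ has rank one, so restriction to $K_{\infty,n}$ is multiplication by $n$ on $\mathbf Q/\mathbf Z$. This gives the converse.

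Restriction to $K_{\infty,3}$ is the map
$$\mathbf Q/\mathbf Z\longrightarrow(\mathbf Q/\mathbf Z)[T]/(T^3-1),\qquad\tau\mapsto(1+T+T^2)\tau,$$
which is injective. If $\tau$ vanishes over $K_{\infty,33}$, then $11\tau$ vanishes over $K_{\infty,3}$. So $11\tau=0$, and (2) follows from (1). Q.E.D.

*Proof of Proposition (4.1).* In cases (ii) and (iii) we may assume that $P=0$, $Q=\infty$ and $A=J$. The torsor $Y$ is locally trivial at $0$ by (T). At the other finite points the jumps vanish, so $\delta_R=0$ gives $1\in S_R$. Thus (4.4) applies to $Y$.

In case (iii) we get $11\in S_\infty$. Then $\delta_\infty\le\gamma_{1/3}(11)=3/11<10/33$, a contradiction.

In case (ii) the class $\tau$ has order $23$. Conversely, if $\tau$ has order $23$, then $S_\infty$ consists of the multiples of $23$. So $\delta_\infty=7/23$, $\delta_0=-3/10$, and all other $\delta_R$ vanish. This is case (ii), and (1.1) gives the plurigenera stated in the Example.

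A birational map between two such threefolds preserves the Iitaka fibrations. It induces the identity on $\mathbf P^1$, since the three bad points of $J$ have different monodromies. It is therefore an isomorphism of the generic fibres over $K$. Such an isomorphism exists exactly when the two classes lie in one orbit of $\operatorname{Aut}(J)=\{\pm1\}$. The $22$ classes of order $23$ form eleven orbits. Q.E.D.

## §5. The volume when $F$ is a bielliptic surface

In this section $Y$ is bielliptic, and we show that no small volume arises.

**Proposition (5.1).** *If $v>0$, then $v\ge1/180$.*

Let $\pi:Y\to Z$ be the Albanese fibration, where $Z$ is a torsor under an elliptic curve $E$. For a point $q$ of $Z$, let $F_q$ be the Jacobian of $\pi^{-1}(q)$. Then $B_p$ is isogenous to $E\times F_{\pi(p)}$. Similarly, $A$ is isogenous to the product of $E$ and an elliptic curve with the same $j$-invariant as the $F_q$. This invariant is $0$ if $3\mid b$ and $1728$ if $b=4$.

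The jump of an elliptic curve is $0$ for type $I_n$. It runs through $\mathcal E$ in increasing order for the types $II,III,IV,I_n^*,IV^*,III^*,II^*$. Let $z_P$ be the jump of $E$.

The class of $K_Y$ is a point of order $b$ in $\operatorname{Pic}^0(Y)(K)=E(K)$, and torsion injects into the component group of an additive fibre. With (1.1)(2), these remarks give
$$z_P,\ h(E)\in u_b\mathbf Z,\qquad \mu_P\in\tfrac1{N_b}\mathbf Z,\qquad h,\ c_P\in\tfrac1{12}\mathbf Z,$$
where $(u_b,N_b)=(\frac14,12),(\frac13,6),(\frac12,4),(1,6)$ for $b=2,3,4,6$.

**Lemma (5.2).** *If $E$ has good reduction over $K'=K_{P,n}$, the curves $F_q$ with $q\in Z(K')$ are all isomorphic over $K'$.*

*Proof.* Take one such $q$ as origin of $Z\simeq E$. The scheme of isomorphisms from $F_q$ to the Jacobian fibration of $\pi$ is finite étale over $E$, and it has a $K'$-point above the origin. The component through this point is an isogeny $E'\to E$. It is surjective on $K'$-points because $E(K')$ is divisible. Q.E.D.

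*Proof of Proposition (5.1).* Suppose that $0<v<1/180$, and apply (1.4) with $r_P=n_P$. Let $n_Q$ be the largest of these integers, and let $L$ be a common multiple of the others. Put
$$u'=v+e_Q=-1+\mu_Q+\sum_{P\ne Q}d_P.$$
Then
$$u'\in\frac{1}{\operatorname{lcm}(bL,N_b)}\mathbf Z_{>0},\qquad v\ge\frac{u'}{bL+1}.\tag{5.3}$$
If we can take $L=2$, this gives $v\ge1/156$. So there are exactly two points $P,Q$ with $n_P,n_Q>1$, and $3\le n:=n_P\le n':=n_Q$. Put
$$u=v+e_P+e_Q=h+\sum_{R\ne P,Q}c_R,\qquad u_E=h(E)+\sum_{R\ne P,Q}z_R .$$
Thus $u$ is a positive multiple of $1/12$, $u_E\in u_b\mathbf Z$, and $u\ge u_E$.

**Claim (5.4).** *We have $u\ge u_b$. If $u=1/4$, then $u_E=1/4$.*

*Proof.* This is clear if $u_E>0$, so let $u_E=0$. Then $E$ has good reduction outside $P,Q$, and $z_P+z_Q=\lambda(E)\in\{0,1\}$. Moreover $Z$ is locally trivial outside $P,Q$, because $n_R=1$ there.

First suppose that $\lambda(E)=0$, so that $E$ is constant. Then $Z$ is given by a homomorphism $\pi_1(\mathbf P^1\setminus\{P,Q\})\to E_{\rm tors}$, of order $m$ say. It acquires a point $q$ over the cyclic cover of degree $m$ branched at $P,Q$. Let $y,y'$ be the jumps of $F_q$ above $P,Q$. By (5.2),
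$$mu=\lambda(F_q)-y-y'.$$
In the definition of $e_P$ only the degrees $km$ occur, and then $c=\{ky\}$ by (5.2). If $y\ne0$, then $k=1$ occurs by (T), and it is optimal since $1-\{ky\}\le k(1-y)$. So in every case $me_P=1/k-y$ for some $k\ge1$, and likewise at $Q$.

Hence $mv=\lambda(F_q)-1/k-1/k'\ge1/6$. This gives $v\ge u-2/m\ge1/12-12v$, a contradiction.

Next suppose that $\lambda(E)=1$. Then $z_P,z_Q\ne0$ and $b\le4$. The monodromy of $E$ is cyclic without eigenvalue $1$, so $Z$ has a $K$-point $q$ by (T). With $y,y'$ the jumps of $F_q$ at $P,Q$, we again have $u=\lambda(F_q)-y-y'$. If $y\ne0$, then $\pi^{-1}(q)$ has a $K_P$-point, so
$$e_P\ge(1-\{kz_P\}-\{ky\})/k\quad\text{for all }k\ge1 .$$
The same holds at $Q$. Up to symmetry there are three cases.

- If $y=y'=0$, then $u$ is a positive integer.
- If $y,y'\ne0$, then $k=1$ gives $e_P+e_Q\ge1-y-y'$. Hence $\lambda(F_q)\ge2$. So $u\ge(1-y)+(1-y')\ge1/3$, and $u\ge1/2$ when $b=4$.
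- If $y\ne0=y'$, then $u>u_b$. For otherwise $u=1-y$, and $k=1/u_b$ gives $e_P\ge u$, which is impossible.

In each case $u\ge u_b$ and $u>1/4$. This proves (5.4).

Now $v\ge u_b-2/n$ gives $n\le2/u_b$, so $b\neq 6$. We also have $u'\ge u_b-1/n$. Together with (5.3) for $L=n$, this gives the following upper bounds for $1/v$.

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| $b=2$ | 84 | 216 | 220 | 156 | 140 | 136 |
| $b=3$ | 180 | 156 | 120 | 114 | | |
| $b=4$ | 78 | 68 | | | | |

Only $b=2$ with $n=4$ or $5$ remains. Here (5.3) forces $u'=1/24$ or $1/20$ respectively. Since $u'=u-(1-c_P)/n$, we get $u=1/4$, and $c_P=1/6$ or $0$ respectively.

Write $v=j/(2nn')$ with $j$ a positive integer. If $j\ge2$, then $v\ge u'/(n+1)=1/120$. So $j=1$, $nn'>90$ and $n'u'=1-c_Q+1/(2n)$. Hence one of the following holds:

- $n=4$, $c_P=1/6$, the integer $n'=27-24c_Q$ is odd, and $c_Q\le1/6$;
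- $n=5$, $c_P=0$, $n'=22$ and $c_Q=0$.

By (5.4), $z_P+z_Q\equiv3/4\pmod{\mathbf Z}$. So some $R\in\{P,Q\}$ has $z_R\in\{1/4,3/4\}$. From $\{n_Rz_R\}\le c_R\le1/6$ we get $4\mid n_R$. Therefore $R=P$, $n=4$ and $c_P=1/6$.

But $Z$ has a $K_P$-point $q$ by (T), and $E$ has good reduction over $K_{P,4}$. If $y$ is the jump of $F_q$, then (5.2) gives $c_P=\{4y\}\in\frac13\mathbf Z$. This is a contradiction. Q.E.D.

## §6. The volume when $F$ is an abelian variety of arbitrary dimension

We now let $Y$ be a torsor under an abelian variety $A$ of any dimension. A quantity is called *bounded* if it is bounded by an absolute constant.

**Proposition (6.1).** *If $v>0$, then $1/v$ is bounded.*

Put $\tau_P=\sigma_P^{n_P}$, the monodromy over $K_{P,n_P}$.

**Lemma (6.2).** (1) *If $\tau_P\ne1$, then $h+c_P/n_P\ge1/(18n_P)$.*

(2) *There is an absolute integer $N$ such that $Nc_P\in\mathbf Z$ and $\tau_P^N$ is unipotent for all $P$. With $\rho_P=\operatorname{rank}(\tau_P^N-1)$,*
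$$\operatorname{rank}(\tau_P-1)\le4\pi c_P+\rho_P,\qquad\sum_P\rho_P/n_P\le18Nh .$$

*Proof.* Assertion (1) follows from (2.2) if $c_P>0$, and from (2.1) if $c_P=0$.

By (2.2), $\tau_P$ has at most $4\pi c_P<13$ eigenvalues different from $1$. They form a Galois stable set of roots of unity, so their orders are bounded. This gives $N$ and the first inequality of (2). The second is (2.1). Q.E.D.

*Proof of Proposition (6.1).* We may assume that $v<1/180$, and apply (1.4) with $r_P=n_P$. Let $n_Q$ be the largest of these integers, and put $u=v+e_Q>0$. We shall use twice that an abelian scheme over $\mathbf C^*$ has height zero, its period map being constant by Liouville's theorem.

Consider first the signature $(2,2,r)$. Here $u=h+\sum_{P\ne Q}c_P/n_P$. If $\tau_P=1$ for all $P\ne Q$, a double cover turns $A$ into an abelian scheme over $\mathbf C^*$, and then $u=0$. So $u\ge1/36$ by (6.2)(1), and $v\ge u/3\ge1/108$ by (1.4)(2). This case is therefore excluded.

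Hence $n_P=1$ outside two points $Q,Q'$. Put $r=n_{Q'}\le n_Q$, so that
$$u=h+\sum_{P\ne Q,Q'}c_P-\frac{1-c_{Q'}}r .\tag{6.3}$$
Some $P\ne Q,Q'$ has $\sigma_P\ne1$, since otherwise $h=0$ and $u<0$. By (6.2)(1) we get $v\ge1/18-2/r$, and so $r<40$. By (1.4)(2), $u\le40v<1$.

Now (6.3) shows that $h$ and $\sum_{P\ne Q}c_P$ are bounded. By (6.2)(2), so is
$$\rho=\sum_{P\ne Q}\operatorname{rank}(\tau_P-1).$$

Pass to the cyclic cover of degree $r$ branched at $Q,Q'$. The monodromy group there is generated by at most $r$ conjugates of each $\tau_P$ with $P\ne Q$. So its invariants have codimension at most $r\rho$. By the theorem of the fixed part, $A$ becomes isogenous to the product of a constant abelian variety and an abelian variety $A_1$ with $2\dim A_1\le r\rho$.

As $\dim A_1$ is bounded, the jumps of $A_1$ have a bounded common denominator. Hence $rh=h(A_1)$ has bounded denominator by (J), and so does $u$ by (6.3). Since $u>0$ and $v\ge u/40$, we are done. Q.E.D.

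## §7. Conclusion

*Proof of Theorem 2.* The minimal model $Y$ of the generic Iitaka fibre is defined over $K$, and we may replace $X$ by a smooth model with generic fibre $Y$.

If $Y$ is a K3 or an Enriques surface, Theorem 1(2) gives (3). It also gives $P_{86}(X)\ge2$, whence $v(X)\ge1/86$.

Otherwise $Y$ is as in §1. By (3.1), (4.1) and (5.1), one of the following holds.

(a) $v\ge1/180$. Then $|mK_X|$ defines the Iitaka fibration for all $m\ge362$ divisible by $b$, by (1.3).

(b) $v=1/216$, $C=\mathbf P^1$, and
$$\deg\lfloor mD\rfloor=\lfloor17m/27\rfloor-\lceil5m/8\rceil\ge(m-397)/216 .$$

(c) $v=1/230$, $X$ is birational to exactly one $X_k$, and
$$\deg\lfloor mD\rfloor=\lfloor7m/23\rfloor-\lceil3m/10\rceil\ge(m-427)/230 .$$

This proves (1) and (2). A divisor of positive degree on $\mathbf P^1$ is very ample, so (3) follows as well. In case (c) the degree for $m=427$ is $129-129=0$. Q.E.D.

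*Proof of Corollary 3.* If $\kappa(X)=3$, the map is birational for $m\ge61$ [CC]. If $\kappa(X)=2$, it defines the Iitaka fibration for $m\ge48$ with $12\mid m$ [Ri].

If $\kappa(X)=1$, it remains to check $m=396$ in case (b) and $m=396,408,420$ in case (c). In all four instances $\deg\lfloor mD\rfloor=1$. For $m=384$ in case (c), the degree is $116-116=0$. Q.E.D.

*Proof of Theorem 4.* The generic Iitaka fibre is birational to its Albanese torsor, so we may assume that we are in the setting of §6. The two assertions follow from (6.1) and (1.3). Q.E.D.

## References

[Au] P. Autissier, *Hauteur de Faltings et hauteur de Néron–Tate du diviseur thêta*, Compos. Math. 142 (2006).

[BH] F. Beukers and G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989).

[BZ] C. Birkar and D.-Q. Zhang, *Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs*, Publ. Math. IHÉS 123 (2016).

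[CC] J. A. Chen and M. Chen, *Explicit birational geometry of 3-folds and 4-folds of general type, III*, Compos. Math. 151 (2015).

[Ch] H.-K. Chen, *Threefolds of Kodaira dimension one*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), 745–776; arXiv:1710.11224.

[CHL] G. Chen, J. Han and W. Liu, *On the Iitaka volumes of log canonical surfaces and threefolds*, arXiv:2407.07391.

[CS] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, Springer.

[dJS] R. de Jong and F. Shokrieh, *Faltings height and Néron–Tate height of a theta divisor*, Compos. Math. 158 (2022).

[Ed] B. Edixhoven, *Néron models and tame ramification*, Compos. Math. 81 (1992).

[FM] O. Fujino and S. Mori, *A canonical bundle formula*, J. Differential Geom. 56 (2000).

[GG] Z. Gao and K. Gu, *Uniformity in rational torsion and small points on abelian varieties*, arXiv:2608.22285.

[HM] C. Hacon and J. McKernan, *Boundedness of pluricanonical maps of varieties of general type*, Invent. Math. 166 (2006).

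[HN1] L. H. Halle and J. Nicaise, *Motivic zeta functions of abelian varieties, and the monodromy conjecture*, Adv. Math. 227 (2011).

[HN2] L. H. Halle and J. Nicaise, *Jumps and monodromy of abelian varieties*, Doc. Math. 16 (2011).

[KU] T. Katsura and K. Ueno, *On elliptic surfaces in characteristic $p$*, Math. Ann. 272 (1985).

[LW] Z. Liu and P. Wang, *On irregular threefolds of Kodaira dimension two*, arXiv:2610.34955.

[OA] OpenAI, *Uniform pluricanonical Iitaka fibrations*, preprint (2026), github.com/openai/math.

[Ri] A. Ringler, *On a conjecture of Hacon and McKernan in dimension three*, preprint (2007).

[Zu] S. Zucker, *Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincaré metric*, Ann. of Math. 109 (1979).
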